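# Matching scalar UV models onto HEFT at all Higgs multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the tree-level non-decoupling matching of renormalizable scalar sectors onto the Higgs Effective Field Theory (HEFT) for all Higgs multiplicities at once, at leading and next-to-leading order, without assuming custodial symmetry or CP. We prove that finitely many amplitudes decide whether the large-mass limit exists. Four Higgs legs suffice for the real singlet, the real triplet and the general two-Higgs-doublet model (2HDM). The complex singlet needs exactly eight, and the number grows exponentially with the number of singlets. We classify the limits of these four models. In the most general 2HDM the couplings $a_1,a_2,a_3$ of two vector bosons to one, two and three Higgs bosons fix all higher $a_n$. For $0<a_1<2$ their attainable region is exactly $a_3\le-\frac83a_1(1-a_2)^2/(4-a_1^2)$, and a strict inequality requires CP violation. For the real singlet and the general 2HDM we also obtain the large-$n$ form of $a_n$, with its normalization and phase.

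## 1. Introduction

Particles that are too heavy to be produced can still modify the interactions of the known ones. An Effective Field Theory (EFT) collects these modifications in local couplings, and matching expresses the couplings through the parameters of an ultraviolet (UV) model. When heavy scalars owe their mass to large couplings, some of their effects are not suppressed by that mass. The appropriate EFT is then HEFT, which has an independent coupling for each number of Higgs bosons.

This matching has been studied for the Real Singlet Extension (RSE) [2,3], the Complex Singlet Extension (CSE) [3], the CP-conserving 2HDM [3–6] and triplet models [7–9]. For the $Z_2$-symmetric RSE and the softly broken $Z_2$ 2HDM, Refs. [2,5] solve the heavy-field equation to all orders and then expand in the canonical Higgs field. The package MATCHA [1] automates the leading-order (LO) calculation for custodially symmetric models.

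MATCHA treats one multiplicity at a time, and its cost grows with the number of diagrams. It does not include the next-to-leading order (NLO). It also leaves it to the user to choose parameters for which no coupling diverges with the heavy mass. Such divergences do occur [8], and a calculation at one multiplicity does not by itself exclude them at a higher one.

For scalar UV sectors we remove these restrictions:

- Theorem 1 decides from finitely many amplitudes whether the limit exists at every multiplicity.
- Theorem 2 gives the LO and NLO lagrangians for arbitrary multiplets. A recursion produces the first $n$ couplings in $O(n^2)$ operations.
- Theorem 3 determines all gauge-Higgs couplings of the most general 2HDM and the exact region they fill.
- Theorem 4 gives the couplings at large multiplicity.

The main new results are Theorems 1, 3 and 4 and the classification of the limits. Theorem 2 is the HEFT form of a known construction. The description of a tree-level EFT by a submanifold of field space is due to Ref. [10], and the second-order correction appears in Refs. [2,11]. Ref. [12] relates the radius of convergence in the Higgs field to unitarity violation and studies it in examples, including a singlet. We also use the light-cone description of the 2HDM [13].

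Section 2 fixes the HEFT conventions. Section 3 defines the UV models and states the finite test, and Section 4 derives the matching. Section 5 applies it to the RSE. Section 6 treats the other models and compares with the literature, and Section 7 covers large multiplicities. The two longer proofs are in the appendices.

## 2. The HEFT lagrangian

Let $U$ be the Goldstone matrix, and define

$$U^\dagger D_\mu U=\tfrac i2\,\mathcal V^a_\mu\sigma^a,\qquad X={\rm Tr}\{D_\mu U^\dagger D^\mu U\}=\tfrac12\,\mathcal V^a\!\cdot\mathcal V^a .$$

Including custodial breaking, the scalar part of the LO lagrangian is

$$\mathcal L_2^{\rm bosons}=\frac12(\partial h)^2-V(h)+\frac{v^2}{8}\Big[\mathcal F(h)\sum_{i=1,2}\mathcal V^i\!\cdot\mathcal V^i+\mathcal F_Z(h)\,\mathcal V^3\!\cdot\mathcal V^3\Big].\tag{1}$$

The custodial case is $\mathcal F_Z=\mathcal F$. A quark mass term is multiplied by a function $\mathcal G(h)$. We normalize the couplings as in Ref. [1]:

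$$\mathcal F=1+\sum_{n\ge1}a_n\frac{h^n}{v^n},\qquad \mathcal G=1+\sum_{n\ge1}c_n\frac{h^n}{v^n},\qquad V=m_h^2\Big(\frac{h^2}2+\frac{d_3h^3}{2v}+\frac{d_4h^4}{8v^2}+\frac{d_5h^5}{v^3}+\dots\Big).$$

We also write $a=a_1/2$ and $\delta=1-a^2$.

## 3. UV multi-Higgs amplitudes

Collect all scalars in a real vector $\phi$. Let $t_a$ be the real antisymmetric matrices that represent $i\sigma^a/2$ on it. The UV lagrangian is

$$\mathcal L^{\rm UV}=\tfrac12|D_\mu\phi|^2-M^2V_1(\phi)-V_0(\phi)-\phi\cdot J,\tag{2}$$

where $J$ contains the fermion bilinears. The polynomials $V_0,V_1$ are gauge invariant, independent of $M$ and of degree at most four. We assume:

1. Both are stationary, and normalized to vanish, at a vacuum $\phi_0$ that breaks the electroweak group to $U(1)_{\rm em}$.
2. The Hessian $V_1''(\phi_0)$ is positive semidefinite. Its kernel is spanned by the Goldstone directions $t_a\phi_0$ and one neutral unit vector $e$ orthogonal to them.
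3. The vector $e$ is the light Higgs, $V_0''(\phi_0)e=m_h^2e$.

This describes the non-decoupling limit used in the examples of Ref. [1]. The heavy masses grow in fixed ratios, while the vacuum expectation values (vevs), mixing angles and remaining inputs stay fixed. Schemes in which the angles scale with $M$ [3] are not considered.

In unitary gauge write $\phi=\phi_0+xe+H$, with $H$ in the heavy subspace. By the implicit function theorem, $\partial_HV_1=0$ has a unique local analytic solution $H(x)=O(x^2)$. Uniqueness makes it neutral. Define

$$w(x)=V_1\big(\phi_0+xe+H(x)\big),\qquad \nu=\text{order of the zero of }w\text{ at }x=0,\tag{3}$$

with $\nu=\infty$ if $w\equiv0$.

The full heavy-field equation is solved by $H(x)+O(M^{-2})$, so the tree-level effective lagrangian is $-M^2w(x)+O(M^0)$. Every tree amplitude with fewer than $\nu$ light legs therefore has a finite limit. The amplitude with $\nu$ Higgs legs grows like $M^2$, because its contact term does and all its other diagrams stay finite. Thus the limit exists at all multiplicities exactly when $\nu=\infty$.

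**Theorem 1.** *Let $N$ be the number of heavy neutral real scalars, and take $\nu_*$ from Table 1. If the Higgs amplitudes with at most $\nu_*$ legs stay finite as $M\to\infty$, then all tree amplitudes of light particles do.*

*The values for the RSE, the CSE and the 2HDM cannot be lowered. For one doublet and $N$ real singlets there are non-negative potentials whose first divergence has $2^{N+1}$ legs.*

| Scalar sector | $\nu_*$ |
|---|---|
| Arbitrary multiplets | $3^{N+1}+1$ |
| One doublet with a vev, plus integer-isospin multiplets | $3^N+1$ |
| The same with $N=1$ (RSE, real triplet) | $4$ |
| The same with $N=2$ (CSE, complex triplet) | $8$ |
| Most general 2HDM | $4$ |

*Table 1: Number of Higgs legs that decides the existence of the limit.*

The proof is in Appendix A. In the CSE, for example, $d_3,\dots,d_7$ can all be finite while $d_8$ diverges. If $d_8$ is finite too, so is every other coupling.

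## 4. How the matching works

Suppose $\nu=\infty$. Along the curve $c(x)=\phi_0+xe+H(x)$, the derivatives of $V_1$ with respect to $H$ and $x$ vanish. By gauge invariance the whole gradient $\nabla V_1$ vanishes there.

Rotate the curve by $\exp[\theta(x)t_3]$, with $\theta(0)=0$ and $\theta'=-c'\cdot t_3c/|t_3c|^2$, and parametrize it by arc length $h$. The resulting neutral curve $\gamma(h)$, which we call the *valley*, obeys

$$\nabla V_1(\gamma)=0,\qquad |\gamma'|=1,\qquad \gamma'\cdot t_3\gamma=0,\qquad \gamma=\phi_0+he+O(h^2).\tag{4}$$

The third condition removes the operator $\mathcal V^3\!\cdot\partial h$, which can otherwise appear when CP is violated.

The Hessian $V_1''(\gamma)$ annihilates $\gamma'$ and the three $t_a\gamma$. For small $h$ it is positive on their orthogonal complement, the normal space. Let $\Delta(h)$ be its inverse on the normal space, extended by zero on these four vectors. Let $\mathcal R(U)$ represent $U$ on the scalars, and set $\hat J=\mathcal R(U)^{-1}J$.

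**Theorem 2.** *If $\nu=\infty$, the tree-level effective lagrangian is $\mathcal L_2^{\rm bosons}-\gamma\cdot\hat J+\mathcal L_4+O(M^{-4})$, with*

$$v^2\mathcal F=4|t_1\gamma|^2,\qquad v^2\mathcal F_Z=4|t_3\gamma|^2,\qquad V=V_0(\gamma),\tag{5}$$

$$\mathcal L_4=\frac{\mathcal J\cdot\Delta\,\mathcal J}{2M^2},\qquad \mathcal J=(\partial h)^2\gamma''+2\,(\partial h\cdot\mathcal V^a)\,t_a\gamma'+(\mathcal V^a\!\cdot\mathcal V^b)\,t_at_b\gamma+\nabla V_0(\gamma)+\hat J.\tag{6}$$

*Proof.* Near the vacuum write $\phi=\mathcal R(U)[\gamma(h)+\zeta]$ with $\zeta$ normal. This is a change of variables without derivatives. At $\zeta=0$, since $\gamma$ is neutral,

$$\mathcal R^{-1}D_\mu\phi=\gamma'\partial_\mu h+\mathcal V_\mu^at_a\gamma .$$

The vectors $t_1\gamma,t_2\gamma$ are charged, and $U(1)_{\rm em}$ rotates them into each other. They therefore have equal length and are orthogonal to each other and to all neutral vectors. Together with Eq. (4), this gives Eq. (5).

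A second covariant derivative gives the first three terms of $\mathcal J$, plus terms along $\gamma'$ and $t_a\gamma$. The latter are orthogonal to $\zeta$. Hence the $\zeta$-dependent part of the action density is

$$-\zeta\cdot\mathcal J-\tfrac12M^2\,\zeta\cdot V_1''(\gamma)\,\zeta+O(M^0\zeta^2,\,M^2\zeta^3).$$

Its stationary point is $\zeta=-\Delta\mathcal J/M^2+O(M^{-4})$, which gives Eq. (6). ∎

To extract the couplings, write $\gamma=\sum_n\gamma_nh^n$ with $\gamma_0=\phi_0$ and $\gamma_1=e$. The three conditions in Eq. (4) fix the heavy, Higgs and Goldstone components of $\gamma_n$, respectively. For $n\ge2$,

$$\gamma_n=-\Delta(0)\,[h^n]\,\nabla V_1\Big(\sum_{j<n}\gamma_jh^j\Big)-\frac e{2n}\sum_{j=2}^{n-1}j(n+1-j)\,\gamma_j\cdot\gamma_{n+1-j}-\frac{t_3\phi_0}{n|t_3\phi_0|^2}\sum_{j=1}^{n-1}j\,\gamma_j\cdot t_3\gamma_{n-j}.\tag{7}$$

Here $[h^n]$ extracts a Taylor coefficient. Since $\nabla V_1$ is cubic, step $n$ takes $O(n)$ arithmetic operations if the coefficients of pairwise products are stored. Eqs. (5) and (6) then need only products and inverses of power series. For a fixed model, all LO and NLO couplings through order $n$ thus cost $O(n^2)$ arithmetic operations.

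## 5. Matching the Real Singlet Extension (RSE)

Write the doublet as $(0,r)^T/\sqrt2$ and let $S$ be the canonically normalized singlet. We impose no $Z_2$ symmetry. By Eq. (A.1) and the discussion preceding it, the limit exists in exactly two cases:

- The valley is $S={\rm const}$, and $\mathcal F=(1+h/v)^2$.
- $V_1=\lambda\,[r^2-q(S)]^2$ with $q=q_2S^2+q_1S+q_0$.

In the second case $\mathcal F=r^2/v^2$ and $\mathcal G=\sqrt{\mathcal F}$. On the valley $q'^2=4q_2r^2+q_1^2-4q_0q_2$. Therefore

$$\Pi\equiv1+\Big(\frac{dr}{dS}\Big)^2=\pi_0+\frac{\pi_{-1}}{\mathcal F},\qquad \pi_0=1+q_2,\qquad \pi_0+\pi_{-1}=\frac1\delta .\tag{8}$$

Unit speed means $(dr/dh)^2=1-1/\Pi$, or

$$v^2\Big(\frac{d\mathcal F}{dh}\Big)^2=4\mathcal F\Big(1-\frac1{\Pi(\mathcal F)}\Big)\equiv\frac1{\rho(\mathcal F)} .\tag{9}$$

For $a>0$ the complete tower is

$$a_n=\frac1{n!}\Big(\rho^{-1/2}\frac d{d\mathcal F}\Big)^n\mathcal F\,\Big|_{\mathcal F=1}.\tag{10}$$

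The same equation, with a different $\Pi$, will describe the 2HDM. For any $\Pi$, with $\omega=1/\Pi$ and its derivatives evaluated at $\mathcal F=1$, Eq. (10) gives $\omega=\delta$ and

$$a_2=a^2-\omega',\qquad a_3=-\frac{2a}3(2\omega'+\omega''),\qquad a_4=\frac{a_2a_3}{4a}-\frac{a^2}3(3\omega''+\omega''').\tag{11}$$

For Eq. (8), with $b=\delta\,\pi_{-1}$, these become

$$a_2=a^2-\delta b,\qquad a_3=-\tfrac43a\,\delta b^2,\qquad a_4=\delta b^2\big[2a^2(1-b)-\tfrac13a_2\big].\tag{12}$$

Now take the $Z_2$ model, with singlet vev $v_s$ and mixing $s=\sin\chi$, $c=\cos\chi$. Here $q_1=0$, and the light direction $(c,-s)$ fixes $q_2=-cv/(sv_s)$. So $a=c$ and $b=c(c+sv/v_s)$. The light part of the potential is

$$V_0=\tfrac18m_h^2\big[c(r^2-v^2)/v-s(S^2-v_s^2)/v_s\big]^2,$$

which equals $m_h^2v^2(\mathcal F-1)^2/(8c^2)$ on the valley. It follows that

$$d_3=\frac{a_2}c,\quad d_4=\frac{a_2^2+4ca_3}{c^2},\quad d_5=\frac{2ca_4+a_2a_3}{4c^2},\quad c_2=-\frac{s^2b}2,\quad c_3=\frac{a_3}2-c\,c_2 .$$

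With $c_1=c$ and Eq. (12), these reproduce all nine entries of Table 3 of Ref. [1].

## 6. Other models and cross-checks

### 6.1 Complex Singlet Extension (CSE)

Now $S=(S_1,S_2)$. Apart from the case of constant $S$, Eq. (A.1) gives $V_1=\lambda[r^2-q(S)]^2+P(S)$, where $P$ has degree at most four and a rank-one Hessian at the vacuum.

The limit exists exactly when $P$ and $\nabla P$ vanish along a real arc through the vacuum. A plane curve with infinitely many singular points has a repeated component, and here that component has degree one or two. There are therefore two families:

- **$P$ contains the square of a linear factor vanishing at the vacuum.** The singlets move along a line, and Eqs. (8)–(12) apply.
- **$P$ is a positive multiple of $C^2$, with $C$ an irreducible quadratic.** The valley is the space curve $C(S)=0$, $r^2=q(S)$.

The parameter choice of Ref. [1] belongs to the first family. The couplings held fixed there leave $q$ linear, so $\pi_0=1$ and $b=c_{\theta_1}^2$. Eq. (12) gives $a_2=c_{\theta_1}^4$, in agreement with Table 4 of that paper, and $a_3=-\frac43c_{\theta_1}^5s_{\theta_1}^2$.

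The second family gives HEFTs that no RSE reproduces. For example, in units $v=1$, the potential $V_1=(r^2-1-S_1)^2+(S_2-S_1^2)^2$ leads to Eq. (9) with

$$\Pi=1+\frac1{4\mathcal F\,[1+4(\mathcal F-1)^2]}.$$

### 6.2 Real Triplet Extension

Let $S$ be the neutral triplet component, and let both vevs $v_H,v_\Sigma$ be nonzero. On neutral fields,

$$V_1=\lambda r^4+r^2(p_0+p_1S+p_2S^2)+(\text{even polynomial in }S).$$

We need $p_1\ne0$. Otherwise $V_1$ is invariant under separate rotations of the two multiplets, and the charged scalar stays light.

For $\lambda=0$ the valley is $S=v_\Sigma$. For $\lambda\neq0$ the limit requires $P\equiv0$ in Eq. (A.1). Then $(p_0+p_1S+p_2S^2)^2$ must be even in $S$, which forces $p_0=p_2=0$. So there are exactly two limits:

$$S=v_\Sigma,\quad h=r-v_H;\qquad\text{or}\qquad S=\frac{v_\Sigma r^2}{v_H^2},\quad h=\int_{v_H}^r\sqrt{1+\frac{4v_\Sigma^2y^2}{v_H^4}}\;dy.\tag{13}$$

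In both, $v^2\mathcal F=r^2+4S^2$ and $v^2\mathcal F_Z=r^2$.

In the second limit $V_1\propto\sum_a(S_a-{\rm const}\times\Phi^\dagger\sigma^a\Phi)^2$, where $\Phi$ is the doublet. The three brackets have orthogonal gradients of equal length, so the heavy scalars are degenerate at order $M^2$. In the conventions of Ref. [8], whose mixing angle we call $\gamma_T$, this limit is $\tan\gamma_T=-2v_\Sigma/v_H$ with $m_K/m_{\phi^\pm}\to1$.

Eq. (22) of Ref. [8] lists the $O(M^2)$ potential through $h^4$. Its cubic coefficient is proportional to $\sin^2\gamma_T\,(2v_\Sigma\cos\gamma_T+v_H\sin\gamma_T)$. At $\tan\gamma_T=-2v_\Sigma/v_H$, its quartic coefficient reduces to a multiple of $m_K^2-m_{\phi^\pm}^2$. Both agree with Eq. (13). Theorem 1 shows that all higher coefficients vanish once these two do.

### 6.3 Two-Higgs Doublet Model (2HDM)

We allow the most general potential, with complex couplings and no $Z_2$ symmetry. Following Ref. [13], define the Minkowski vector

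$$k^\mu=\frac2{v^2}\sum_{i,j}(\sigma^\mu)_{ij}\,\Phi_i^\dagger\Phi_j,\qquad \sigma^\mu=(1,\sigma^a),\qquad k^2\ge0 .$$

The potential is a polynomial of degree at most two in $k$. Neutral configurations, modulo gauge transformations, form the cone $k^2=0$. On it $\mathcal F=\mathcal F_Z=k^0$, and Eq. (4) gives

$$dh^2=\frac{v^2\,|d\mathbf k|^2}{4k^0}.\tag{14}$$

For $a=1$ the valley is a ray of the cone and $\mathcal F=(1+h/v)^2$ (Appendix A). Away from alignment we have the following.

**Theorem 3.** *Suppose the limit exists and $0<a<1$. Set $u=(1-a_2)/\delta$. Then $\mathcal F$ obeys Eq. (9) with*

$$\Pi=\frac{\mathcal F\,(1+u-u\mathcal F)}\delta+\pi_0(\mathcal F-1)^2,\qquad \pi_0=\frac{u^2}\delta+\frac{3a_3}{4a\delta^2},\tag{15}$$

*so $a_1,a_2,a_3$ determine every $a_n$. Moreover $\pi_0\le0$, that is,*

$$a_3\le-\frac{8\,a_1(1-a_2)^2}{3\,(4-a_1^2)}.\tag{16}$$

*Equality holds if and only if ${\rm Im}\,\Phi_1^\dagger\Phi_2=0$ along the valley in some basis of the doublets. In particular, it holds if the potential and vacuum conserve CP.*

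*Conversely, every triple with $0<a_1<2$ that satisfies Eq. (16) arises from a non-negative 2HDM potential.*

*Proof.* By Appendix A, the valley is the intersection of the cone with an affine two-plane. This plane misses the origin and is not contained in the tangent space of the cone at the vacuum $\bar k$. We can therefore write it as

$$\mathsf m\cdot k=0,\qquad \mathsf n\cdot k=1 .$$

The vector $\mathsf m$ is orthogonal to the null vector $\bar k$ and not parallel to it, so it is spacelike. Normalize $\mathsf m^2=-1$, and shift $\mathsf n$ so that $\mathsf n\cdot\mathsf m=0$.

The tangent $\dot k$ is spacelike for the same reason. Parametrize the valley so that $\dot k^2=-1$. Then $|\dot{\mathbf k}|^2=1+(\dot k^0)^2$, and Eq. (14) becomes Eq. (9) with $\Pi=1+(\dot k^0)^2$.

The unit vectors $\dot k$ and $\mathsf m$ are orthogonal to each other and to $k$ and $\mathsf n$. The completeness relation for this basis is

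$$\eta^{\mu\nu}=k^\mu\mathsf n^\nu+\mathsf n^\mu k^\nu-\mathsf n^2k^\mu k^\nu-\dot k^\mu\dot k^\nu-\mathsf m^\mu\mathsf m^\nu .$$

Its $00$ component reads

$$\Pi=-\mathsf n^2\mathcal F^2+2\mathsf n^0\mathcal F-(\mathsf m^0)^2.\tag{17}$$

So $\Pi$ has degree at most two, and $\pi_0\equiv\Pi(0)\le0$. Taylor expanding $\Pi=1/\omega$ around $\mathcal F=1$ gives

$$\Pi(0)=\frac{(\delta+\omega')^2-\frac12\delta\,(2\omega'+\omega'')}{\delta^3}.$$

With Eq. (11), this proves Eqs. (15) and (16).

Equality means $\mathsf m^0=0$. A change of doublet basis rotates $\mathbf k$, and it can then turn $\mathsf m\cdot k=0$ into ${\rm Im}\,\Phi_1^\dagger\Phi_2=0$. For the reverse implication, note that $k\cdot\dot k=0$ and $k\cdot\ddot k=1$. The valley is thus not a line, and it spans the hyperplane $\mathsf m^\perp$. If ${\rm Im}\,\Phi_1^\dagger\Phi_2$ vanishes on it, then $\mathsf m^0=0$.

If CP is conserved, $a\ne0$ makes $h$ even. By uniqueness of $H(x)$, CP then fixes each point of the valley, which gives equality.

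For the converse, build $\Pi=\pi_2\mathcal F^2+\pi_1\mathcal F+\pi_0$ from Eq. (15). Choose a basis $\bar k,\mathsf n,\varepsilon,\mathsf m$ of Minkowski space with

$$\bar k\cdot\mathsf n=1,\qquad \mathsf n^2=-\pi_2,\qquad \varepsilon^2=\mathsf m^2=-1,$$

and all other products zero. Define $\mathsf t$ by

$$\mathsf t\cdot\bar k=1,\qquad \mathsf t\cdot\mathsf n=\pi_1/2,\qquad \mathsf t\cdot\varepsilon=\sqrt{\Pi(1)-1},\qquad \mathsf t\cdot\mathsf m=\sqrt{-\pi_0}.$$

Completeness gives $\mathsf t^2=1$, so we may take $\mathsf t$ as the time axis. The potential

$$V_1=v^2\big[k^2+(\mathsf m\cdot k)^2+(\mathsf n\cdot k-1)^2\big]$$

is non-negative. It gives mass to all physical scalars except the one along $\varepsilon$, and its valley has the required $\Pi$. Finally take $V_0=\frac12m_h^2\ell^2$, with $\ell$ linear in $k-\bar k$ and $\nabla\ell(\phi_0)=e$. ∎

A strict inequality in Eq. (16) thus reveals CP violation in the scalar sector through CP-even couplings alone.

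The first relation implied by the theorem follows from $\Pi'''=0$ and Eq. (11):

$$a_4=\frac{a_2a_3}{4a}+\frac32\,a\,a_3(2u-1)+2a^2u^2(a^2-a_2).\tag{18}$$

**Cross-check.** In the CP-conserving model with softly broken $Z_2$, let $r_i/\sqrt2$ be the real neutral component of $\Phi_i$. Eqs. (A.4) and (A.8) of Ref. [5] give the valley

$$\frac{c_\alpha}{c_\beta}\,r_1^2+\frac{s_\alpha}{s_\beta}\,r_2^2=v^2c_{\beta-\alpha}.$$

Eq. (17) then yields $\pi_0=0$, $a=s_{\beta-\alpha}$ and $u=s_{2\alpha}/s_{2\beta}$. Hence

$$a_2=1-u\,c_{\beta-\alpha}^2,\qquad a_3=-\tfrac43u^2s_{\beta-\alpha}c^2_{\beta-\alpha}.$$

These agree with Table 5 of Ref. [1] and Eq. (22) of Ref. [5].

**NLO.** For the same model, put $z=1+u-u\mathcal F$. The tangent to the conic lies at distance $p=v\sqrt{\delta/z}$ from the origin, and the signed curvature is $up/(v^2z)$.

The potential $V_1$ is a combination of the squared conic equation, $({\rm Im}\,\Phi_1^\dagger\Phi_2)^2$ and $k^2$. Along the valley these give squared masses $m_H^2z$, $m_A^2\mathcal F$ and $m_{H^\pm}^2\mathcal F$.

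Use $\{t_a,t_b\}=-\delta_{ab}/2$. The derivative part of $\mathcal J$ has component $-p\,[X/2+u(\partial h)^2/(v^2z)]$ along $H$. Up to signs, its other three normal components are $\mathcal V^a\!\cdot\partial h/\sqrt\Pi$. To all orders in $h$, the four-derivative part of Eq. (6) is therefore

$$\frac{\delta}{2m_H^2v^2z^2}\Big[\frac{v^2X}2+\frac{u\,(\partial h)^2}z\Big]^2+\frac\delta{2\mathcal F^2z}\Big[\frac{(\mathcal V^3\!\cdot\partial h)^2}{m_A^2}+\sum_{i=1,2}\frac{(\mathcal V^i\!\cdot\partial h)^2}{m_{H^\pm}^2}\Big].\tag{19}$$

## 7. Couplings at large Higgs multiplicity

Let $\Pi$ be given by Eq. (8) or (15), with $0<a<1$. Let $I$ be the largest interval around $\mathcal F=1$ on which $\rho$ has no zero or pole.

Consider a side of $I$ on which $\rho$ has a zero. Let $\mathcal F_e$ be that end of $I$, and let $\mathcal F_*$ be the nearest zero beyond it. Define

$$h_*=\int_1^{\mathcal F_e}\!\sqrt\rho\;d\mathcal F+i\,\Big|\int_{\mathcal F_e}^{\mathcal F_*}\!\sqrt{-\rho}\;d\mathcal F\Big|,\qquad \sigma={\rm sign}(\mathcal F_e-\mathcal F_*).\tag{20}$$

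**Theorem 4.** *If $\rho$ has no zero, $\mathcal F(h)$ is a quadratic or trigonometric polynomial. Otherwise choose the side with the smaller $|h_*|$, and write $h_*=Re^{i\vartheta}$ with $0<\vartheta<\pi$. The series for $\mathcal F(h)$ then has radius of convergence $vR$, and*

$$a_n=\frac{2\sigma}{\Gamma(-\frac23)}\Big(\frac{9R^2}{4|\rho'(\mathcal F_*)|}\Big)^{1/3}\;\frac{\cos\big[(n-\frac23)\vartheta+\frac\pi3\big]+O(n^{-2/3})}{n^{5/3}\,R^{\,n}}.\tag{21}$$

*If both sides give the same $R$, their contributions are added.*

The proof is in Appendix B.

For the CSE of Ref. [1], with $0<\theta_1<\pi/2$, we have $\mathcal F_e=0$, $\mathcal F_*=-\cot^2\theta_1$, $\sigma=1$ and $|\rho'(\mathcal F_*)|=\frac14\tan^4\theta_1$. The integrals are elementary:

$$h_*=-\tfrac12\big[\sec\theta_1+\cot\theta_1\,{\rm arsinh}(\tan\theta_1)\big]+\tfrac{i\pi}4\cot\theta_1 .$$

At small mixing the radius of convergence is approximately $\pi v/(4\theta_1)$.

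## 8. Conclusions

For a renormalizable scalar sector, finitely many amplitudes decide whether the non-decoupling limit exists. When it does, one curve in field space determines the tree-level LO and NLO lagrangians at every multiplicity. We have classified these curves for the real singlet, complex singlet, real triplet and general two-doublet models. For the last of these, three couplings determine the whole gauge-Higgs tower, and Eq. (16) describes their range exactly.

The results are limited to tree level and to heavy scalars. Loop corrections and finite-mass effects will shift relations such as Eqs. (16) and (18). The optimal $\nu_*$ for $N\ge3$ singlets is not determined here: it lies between $2^{N+1}$ and $3^N+1$.

## Appendix A. Proof of Theorem 1

We use two standard results.

- By the splitting lemma [14], $V_1$ restricted to the neutral unitary-gauge fields is locally equivalent to $\sum_iy_i^2+w(x)$. For finite $\nu$, the critical point is isolated and has multiplicity (Milnor number) $\nu-1$. This number is invariant under analytic changes of coordinates, which include changes of gauge.
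- By Bézout's inequality [15], an isolated solution of $d$ equations of degree at most three in $d$ variables has multiplicity at most $3^d$.

Taking $d=N+1$ proves the first row of Table 1.

**One doublet.** Choose the gauge in which the doublet is $(0,r)^T/\sqrt2$, and let $S\in\mathbb R^N$ be the other neutral fields. The centre of $SU(2)$ reverses $r$ and fixes $S$. Hence

$$V_1=\lambda r^4+r^2p(S)+\tilde P(S),\qquad \deg p\le2 .$$

Suppose $\lambda=0$. Stationarity gives $p(S_0)=0$, so $\partial_r^2V_1=0$ at the vacuum. Positivity of the Hessian forces $\nabla p(S_0)=0$, and stationarity then gives $\nabla\tilde P(S_0)=0$. The line $S=S_0$ consists of critical points, so $\nu=\infty$.

If $\lambda\ne0$, complete the square:

$$V_1=\lambda\,[r^2-q(S)]^2+P(S),\qquad \deg q\le2,\quad\deg P\le4.\tag{A.1}$$

The functions $r^2-q$ and $S$ are local coordinates, and $r^2-q$ vanishes at the vacuum. So $\nu-1$ is the Milnor number of $P$. This proves the second and third rows. For $N=1$, $\nu=\infty$ means $P\equiv0$.

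**Two heavy neutral fields.** The fourth row is the classical bound $k\le7$ for an $A_k$ singularity of a plane quartic. We include a proof.

Choose affine coordinates $(x,y)$, centred at the vacuum, in which the quadratic part of $P$ is $y^2$. Let $y=g(x)=O(x^2)$ solve $\partial_yP=0$. Then

$$P=(y-g(x))^2\times(\text{nonvanishing function})+O(x^\nu).$$

Assume $\nu\ge9$. There are two cases.

- If $g''(0)=0$, then $P(x,0)=O(x^6)$. Since $\deg P\le4$, $y$ divides $P$.
- If $g''(0)\neq0$, choose a nonzero polynomial $C$ of degree at most two with $C(x,g(x))=O(x^5)$. This is possible because it imposes five conditions on six coefficients. A linear function vanishes on $y=g(x)$ to order at most two, so $C$ is irreducible. Locally $C=0$ is then a graph $y=g(x)+O(x^5)$. On it $P$ vanishes to order at least $9>2\cdot4$, so $C$ divides $P$ by Bézout's theorem.

In both cases $P$ splits into two factors, of degrees at most $(1,3)$ or $(2,2)$. Since the quadratic part is $y^2$, their zero sets are local graphs $y=g_1(x)$ and $y=g_2(x)$. Minimizing over $y$ gives $\nu=2\,{\rm ord}(g_1-g_2)$. By Bézout's theorem this order is at most four or infinite. Hence $\nu\ge9$ implies $\nu=\infty$.

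**Lower bounds for singlets.** We use a chain of the type familiar from Łojasiewicz inequalities [16]. In units $v=1$, take

$$V_1=(r^2-1-S_1)^2+\sum_{i=1}^{N-1}(S_{i+1}-S_i^2)^2+S_N^4 .$$

In the coordinates $S_1$ and $y_i=S_{i+1}-S_i^2$, we have $S_N=S_1^{2^{N-1}}+O(y)$. Eliminating the $y_i$ changes $S_N^4$ only at order $S_N^6$. Thus $\nu=2^{N+1}$, which is $4$ for the RSE and $8$ for the CSE.

To complete the model, take $V_0=\frac12m_h^2\ell^2$, where $\ell$ is the linear combination of $r^2-1$ and $S_1$ with gradient $e$ at the vacuum.

**The general 2HDM.** Stationarity on the cone gives $dV_1=\mu\,d(k^2)$ at $\bar k$ for some $\mu$. Therefore

$$V_1=\mu\,k^2+B(\kappa,\kappa),\qquad \kappa=k-\bar k,$$

where $B$ is a quadratic form. On the tangent space $T=\bar k^\perp$, $B$ is positive semidefinite of rank two. Its kernel there is spanned by the Higgs direction $\varepsilon$.

Choose a plane $E\subset T$ on which $B$ is positive. Its $B$-orthogonal complement is spanned by $\varepsilon$ and a vector $f\notin T$, which we normalize by $2\bar k\cdot f=1$. Write $\kappa=y+x\varepsilon+\tau f$ with $y\in E$. The cone is $\tau=-\kappa^2$, and $(x,y)$ are local coordinates on it. There

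$$V_1=B(y,y)+b_1x\tau+b_2\tau^2\tag{A.2}$$

for two constants $b_1,b_2$.

If $\varepsilon\propto\bar k$, the Higgs is aligned. Taking $\varepsilon=\bar k$, the cone equation becomes $(1+x)\tau=-(y+\tau f)^2$. Thus $\tau=O(y^2)$ and $V_1=O(y^2)$. The ray $y=0$ is a valley and $\nu=\infty$.

Otherwise $\varepsilon^2<0$ and $\tau=-\varepsilon^2x^2+O(xy,y^2,x^3)$. There are three cases.

- If $b_1\neq0$, the heavy solution is $y=O(x^2)$ and $w=-b_1\varepsilon^2x^3+\dots$, so $\nu=3$.
- If $b_1=0$ and $b_2\ne0$, then $y=O(x^3)$ and $w=b_2(\varepsilon^2)^2x^4+\dots$, so $\nu=4$.
- If $b_1=b_2=0$, then $\nu=\infty$. The valley is the section of the cone by the plane $\bar k+{\rm span}(\varepsilon,f)$.

The second case is realized by non-negative potentials with $\mu,b_2>0$, so $\nu_*=4$ is sharp. In the third case the plane is not contained in $T$, because $f\notin T$. It misses the origin, because ${\rm span}(\varepsilon,f)\cap T={\rm span}(\varepsilon)$ does not contain $\bar k$. ∎

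## Appendix B. Proof of Theorem 4

Set $v=1$, so that $h=\int_1^{\mathcal F}\sqrt\rho\,d\mathcal F$ with $\rho=\Pi/[4\mathcal F(\Pi-1)]$.

The function $\rho$ has no zero exactly when $\pi_0\pi_{-1}=0$ in Eq. (8), or when $\Pi\propto\mathcal F$ in Eq. (15). In these cases $1/\rho$ is linear, or quadratic with negative leading coefficient. Eq. (9) then gives a quadratic or trigonometric polynomial. We exclude these cases from now on.

**Zeros and poles.** We claim that all zeros and poles of $\rho$ are real and simple. Moving away from $I$ on either side, they alternate and begin with a pole.

For Eq. (8), $\Pi$ is a real Möbius map. The poles correspond to $\Pi=1$ and $\Pi=\infty$, and the single zero corresponds to $\Pi=0$. The interval $I$ lies in the preimage of $(1,\infty)$, and $\mathcal F=\infty$ corresponds to $\Pi=\pi_0$.

- If $\pi_0<1$, both ends of $I$ are poles, and the zero lies beyond one of them.
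- If $\pi_0\ge1$, $I$ is unbounded on the right. On its left come a pole, the zero and, if $\pi_0>1$, the other pole.

For Eq. (15), take first $\pi_0<0$, so that $\Pi(0)<0$ and $\Pi(1)>1$. Moving left from $\mathcal F=1$ we meet a pole at $\Pi=1$, a zero at $\Pi=0$, and the pole $\mathcal F=0$.

- If $\pi_2>0$, one more zero and one more pole follow on the left.
- If $\pi_2<0$, there are instead a pole and then a zero on the right.
- If $\pi_2=0$, there are no others.

For $\pi_0=0$, the pole at the origin cancels against an adjacent zero, and the alternation is preserved. This proves the claim.

**Analytic continuation.** Continue $\sqrt\rho$ from $I$ to the upper half-plane. By the alternation, the factors on the left of $I$ contribute an angle in $(-\pi,0]$ to $\arg\rho$. Those on the right contribute an angle in $[0,\pi)$. Hence ${\rm Re}\sqrt\rho>0$, and integrating along straight segments shows that $h(\mathcal F)$ is injective.

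This is a Schwarz–Christoffel map, and it sends $I$ to a real interval $K\ni0$. Beyond each finite end of $K$, the image of the real axis runs alternately upwards and horizontally away from $K$. At infinity $\rho$ behaves as a nonzero constant or a nonzero multiple of $1/\mathcal F$, so $h\to\infty$. The image is therefore the region above this staircase, and it contains the half-strip over $K$.

The inverse function $\mathcal F(h)$ is real on $K$. It is also real on the first vertical segment at each finite end of $K$. That segment ends at the point $h_*$ of Eq. (20), or is infinite if its side has no zero.

Schwarz reflection now continues $\mathcal F$ to the plane cut along vertical rays. The rays start at the points $h_*$ and $\bar h_*$ and point away from the real axis. If $K$ is bounded, they repeat with period $2|K|$. The repeated tips are farther from the origin, because $0\in K$.

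**Local expansion.** Near a tip,

$$(h-h_*)^2=\tfrac49\,\rho'(\mathcal F_*)\,(\mathcal F-\mathcal F_*)^3\,[1+O(\mathcal F-\mathcal F_*)].$$

So $\mathcal F$ is a convergent power series in $[i(h-h_*)]^{2/3}$. On the segment below $h_*$, the difference $\mathcal F-\mathcal F_*$ is real with sign $\sigma$. This fixes the branch:

$$\mathcal F=\mathcal F_*+\sigma\Big(\frac{9R^2}{4|\rho'(\mathcal F_*)|}\Big)^{1/3}e^{\frac{2i}3(\vartheta-\frac\pi2)}\Big(1-\frac h{h_*}\Big)^{2/3}+O\Big(\big(1-h/h_*\big)^{4/3}\Big).$$

The nearest tips are thus true singularities, and the radius of convergence is $R$.

Each cut from a nearest tip makes an acute angle with the outward radial direction, so singularity analysis applies [17, Chapter VI]. A term $(1-h/h_*)^{2/3}$ contributes $h_*^{-n}n^{-5/3}[1+O(1/n)]/\Gamma(-\frac23)$ to $a_n$. The remainder contributes $O(R^{-n}n^{-7/3})$. Adding the complex conjugate tip gives Eq. (21). ∎

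## References

[1] R. Gómez-Ambrosio and C. Quezada-Calonge, *MATCHA: A Mathematica package for matching UV models onto HEFT*, arXiv:2606.11170.

[2] G. Buchalla, O. Catà, A. Celis and C. Krause, *Standard Model Extended by a Heavy Singlet: Linear vs. Nonlinear EFT*, arXiv:1608.03564.

[3] S. Dawson, D. Fontes, C. Quezada-Calonge and J. J. Sanz-Cillero, *Is the HEFT matching unique?*, arXiv:2311.16897.

[4] F. Arco, D. Domenech, M. J. Herrero and R. A. Morales, *Non-decoupling effects from heavy Higgs bosons by matching 2HDM to HEFT amplitudes*, arXiv:2307.15693.

[5] G. Buchalla, F. König, Ch. Müller-Salditt and F. Pandler, *Two-Higgs Doublet Model Matched to Nonlinear Effective Theory*, arXiv:2312.13885.

[6] L. Barreiro, D. Domenech, D. Garcia-Tejada, M. Herrero and S. Salazar, *Matching 2HDM to HEFT in triple Higgs boson production from WBF*, arXiv:2611.15979.

[7] H. Song and X. Wan, *A Non-linear Representation of General Scalar Extensions of the Standard Model for HEFT Matching*, arXiv:2412.00355.

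[8] Z. Ge, H. Song and X. Wan, *Establishing the Primary HEFT as a Precision Benchmark for UV-HEFT Matching*, arXiv:2602.14418.

[9] Z. Ge, H. Song and X. Wan, *Lepton-Number Violation in Higgs Effective Field Theory: Complete Operator Basis and Type-II Seesaw Matching*, arXiv:2607.26184.

[10] T. Cohen, N. Craig, X. Lu and D. Sutherland, *Is SMEFT Enough?*, arXiv:2008.08597.

[11] X.-X. Li, X. Lu and Z. Zhang, *The Geometric Universal One-Loop Effective Action*, arXiv:2411.04173.

[12] T. Cohen, N. Craig, X. Lu and D. Sutherland, *Unitarity Violation and the Geometry of Higgs EFTs*, arXiv:2108.03240.

[13] M. Maniatis, A. von Manteuffel, O. Nachtmann and F. Nagel, *Stability and symmetry breaking in the general two-Higgs-doublet model*, hep-ph/0605184; I. P. Ivanov, *Minkowski space structure of the Higgs potential in 2HDM*, hep-ph/0609018.

[14] V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. I, Birkhäuser (1985).

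[15] W. Fulton, *Intersection Theory*, Springer (1984), Section 12.3.

[16] J. Kollár, *An effective Łojasiewicz inequality for real polynomials*, Period. Math. Hungar. 38 (1999) 213.

[17] P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press (2009).
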